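\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\rk}{\operatorname{rk}}
\newcommand{\lo}{\operatorname{lo}}
\newcommand{\hi}{\operatorname{hi}}
\newcommand{\col}{\operatorname{col}}

\title{Certifying Circle Graph Recognition in Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A circle graph records which chords of a circle cross one another. This paper gives a recognition algorithm for circle graphs that runs in time $O(n+m)$ and certifies both of its answers. When the input has no chord diagram, the algorithm returns a minimal forbidden induced subgraph, along with local complementations and vertex deletions that reduce it to one of Bouchet's three obstructions. The algorithm extends the linear-time test of Paul and Rutter. It rests on a new structural theorem: every minimal non-circle graph has linear rank-width at most $100$. It follows that the minimal non-circle graphs are described by a finite automaton, and that $2^{\Theta(n)}$ of them have $n$ vertices.
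\end{abstract}

%======================================================================
\section{Introduction}

A \emph{circle graph} is a graph whose vertices can be drawn as chords of a circle in such a way that adjacency means crossing. The drawing is called a \emph{chord diagram}. The class goes back to Even and Itai~\cite{EI71}, and polynomial recognition algorithms were found by Naji~\cite{Naj85}, Bouchet~\cite{Bou87}, and Gabor et al.~\cite{GSH89}. For graphs with $n$ vertices and $m$ edges, Spinrad~\cite{Spi94} lowered the running time to $O(n^2)$. Gioan, Paul, Tedder and Corneil~\cite{GPTC} reached $O((n+m)\alpha(n+m))$ by maintaining the split decomposition along a Lexicographic Breadth-First Search (LBFS). Paul and Rutter~\cite{PR26} recently replaced the union-find structure of that algorithm with PC-trees and obtained $O(n+m)$.

A chord diagram justifies a positive answer. A \emph{certifying} algorithm~\cite{MMNS11} must justify a negative answer as well, and two kinds of obstruction are natural for this purpose. The first comes from Bouchet's analogue of Kuratowski's theorem~\cite{Bou94}: every non-circle graph can be reduced to $W_5$, $W_7$ or $BW_3$ by local complementations and vertex deletions. The second is a \emph{minimal non-circle graph}, that is, a non-circle graph all of whose proper induced subgraphs are circle graphs. Describing these graphs is a well-known open problem~\cite{DGS14}. Lists are known only within special classes, such as $P_4$-tidy graphs, tree-cographs and linear domino graphs~\cite{BDGS11}, and split graphs~\cite{BDPS22}.

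Obstructions can be extracted in linear time for planar graphs~\cite{Wil84} and for interval graphs~\cite{LM16}. For circle graphs we know of no earlier method faster than calling a recognition algorithm for each vertex. With~\cite{PR26}, this takes time $O(n(n+m))$ for a minimal non-circle induced subgraph. It takes time $O(n^3)$ for a Bouchet obstruction, since local complementation can make the graph dense.

This paper finds both obstructions in the optimal time $O(n+m)$, in a form that can be checked within the same bound (Theorem~\ref{th:main}). The reason this is possible is that every minimal non-circle graph has linear rank-width at most $100$ (Corollary~\ref{cor:width}), although circle graphs themselves have unbounded rank-width. We also deduce that one finite automaton describes all minimal non-circle graphs, and that their number is $2^{\Theta(n)}$ (Corollary~\ref{cor:regular}). This description is effective, but it is not an explicit list, and the constant in the running time is very large.

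We start where the algorithms of~\cite{GPTC,PR26} stop, at the first vertex of an LBFS ordering that cannot be inserted (Section~\ref{sec:lbfs}). Restating the insertion criterion of~\cite{GPTC} in terms of \emph{gaps} in a chord diagram, we trace the failure to at most $23$ other vertices (Section~\ref{sec:witness}). These need not form an obstruction by themselves, because their chords are held in place by the rest of the graph. The main tool is a linking lemma that restores one such constraint while increasing the width by at most four (Section~\ref{sec:link}). Eighteen applications suffice (Section~\ref{sec:width}). A finite-state sweep then finds the obstructions in the resulting subgraph (Section~\ref{sec:algo}), and Section~\ref{sec:impl} shows that every step takes linear time.

%======================================================================
\section{Preliminaries}

\subsection{Basic Definitions and Layouts}

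Graphs are finite and simple. We write $G[X]$ for the subgraph induced by $X$, and $N(x)$ for the set of neighbours of $x$. For disjoint $U,W\subseteq V(G)$, let $\rk(U,W)$ be the rank over $\mathrm{GF}(2)$ of the $U\times W$ submatrix of the adjacency matrix. The \emph{cut-rank} $\rho_G(U)=\rk(U,V(G)\setminus U)$ is submodular:
\[
\rho_G(U\cup W)+\rho_G(U\cap W)\le \rho_G(U)+\rho_G(W)\qquad\text{for all }U,W\subseteq V(G).
\]
A \emph{layout} of $G$ is a linear ordering of $V(G)$. Its \emph{width} is the largest cut-rank of a prefix. The \emph{linear rank-width} of $G$ is the least width of a layout. Deleting a vertex does not increase the width of a layout, and appending a new vertex increases it by at most one.

A \emph{split} of a connected graph $G$ is a bipartition $(U,W)$ of $V(G)$ with $|U|,|W|\ge2$ and $\rho_G(U)=1$. A graph is \emph{prime} if it is connected, has at least five vertices, and has no split. In particular, a prime graph has no \emph{twins}, meaning two vertices with the same neighbours among the remaining vertices. Cliques and stars are \emph{degenerate}.

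\subsection{Graph-Labelled Trees and the Split-Tree}

We use the graph-labelled trees of~\cite{GP12,GPTCsplit} in the following form. A \emph{graph-labelled tree} (GLT) of a connected graph $G$ with at least three vertices is a tree with leaf set $V(G)$. Its other vertices, called \emph{nodes}, have degree at least three, and every tree-edge between two nodes divides the leaves into a split of $G$.

A node $u$ has one \emph{marker} $q$ for each incident tree-edge. The \emph{branch} $L(q)$ is the set of leaves reached from $u$ through that tree-edge, and $A(q)$ is the non-empty set of vertices of $L(q)$ having a neighbour outside $L(q)$. The \emph{label} $G(u)$ is the connected graph on the markers of $u$ in which $q$ and $q'$ are adjacent when an edge of $G$ joins $L(q)$ to $L(q')$. The edges between these two branches are then exactly the pairs in $A(q)\times A(q')$. Hence a \emph{transversal} of $u$, formed by one vertex from each $A(q)$, induces a copy of $G(u)$.

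Contracting a tree-edge between two nodes gives another GLT. If $q$ and $q'$ are the markers of that tree-edge, the new label is the \emph{join} of the two old ones: every neighbour of $q$ is made adjacent to every neighbour of $q'$, and $q,q'$ are deleted.

\begin{theorem}[\cite{Cun82,GP12,GPTCsplit}]\label{th:ST}
Every connected graph $G$ with at least three vertices has a GLT, its \emph{split-tree} $ST(G)$, whose labels are prime or degenerate and which displays the splits of $G$ as follows. A bipartition is a split if and only if it is given by a tree-edge between two nodes, or by dividing the branches at a degenerate node into two groups of at least two branches each.
\end{theorem}

We use two immediate consequences. First, no split \emph{crosses} the bipartition given by a tree-edge, that is, one of the four intersections of their sides is empty. Second, for each prime node, every split has a side contained in a single branch of that node. The split-tree with its labels has size $O(n+m)$ and can be computed in time $O(n+m)$~\cite{Dah00,CMR12}.

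\subsection{Lexicographic Breadth-First Search}

An ordering $v_1,\dots,v_n$ is an \emph{LBFS ordering}~\cite{RTL76} if, for every $j$, the adjacency vectors of $v_j,v_{j+1},\dots,v_n$ to $(v_1,\dots,v_{j-1})$ are lexicographically non-increasing. A prefix is an LBFS ordering of the subgraph it induces, and this subgraph is connected if the graph is. A vertex is \emph{good} if it is last in some LBFS ordering.

\begin{lemma}[Lemma 3.6 in \cite{GPTCsplit}]\label{lem:induced}
Let $\sigma$ be an LBFS ordering of a connected graph $G$, and let $u$ be a node of $ST(G)$. Let $U$ be the transversal of $u$ formed by the earliest vertex of each $A(q)$. Then the restriction of $\sigma$ to $U$ is an LBFS ordering of $G[U]$.
\end{lemma}

\subsection{Circle Graphs and Vertex-Minors}

We identify a chord diagram $C$ with the circular word that lists the endpoints of its chords, so each vertex occurs twice. A \emph{factor} is a sequence of consecutive letters, and $\overline W$ is the reversal of a word $W$. We write $C[X]$ for the diagram formed by the chords in $X$.

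\begin{proposition}\label{prop:circle}
Let $G$ be a connected graph with at least three vertices.
\begin{enumerate}
\item $G$ is a circle graph if and only if every prime label of $ST(G)$ is a circle graph~\cite{Bou87,GSH89}.
\item If $G$ is a prime circle graph, then its chord diagram is unique up to reflection~\cite{Bou87}.
\item Let $(K,K')$ be the bipartition given by a tree-edge of $ST(G)$. Every chord diagram of $G$ has the form $W_1W_1'W_2W_2'$, where $W_1,W_2$ consist of the endpoints of $K$ and $W_1',W_2'$ consist of those of $K'$~\cite[Proposition 9]{Cou08}.
\end{enumerate}
\end{proposition}

The algorithm of Paul and Rutter, like that of~\cite{GPTC}, inserts the vertices in LBFS order and halts at the first insertion that fails. We use it in this form.

\begin{theorem}[\cite{PR26}]\label{th:PR}
Given a connected graph $H$, one can compute in time $O(n+m)$ an LBFS ordering $v_1,\dots,v_n$, together with either a chord diagram of $H$ or the least $i$ such that $H[\{v_1,\dots,v_i\}]$ is not a circle graph.
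\end{theorem}

\emph{Local complementation} at $v$ complements the subgraph induced by $N(v)$; the result is denoted $G*v$. A \emph{vertex-minor} of $G$ is a graph obtained from $G$ by local complementations and vertex deletions. The wheel $W_k$ is a $k$-cycle, its \emph{rim}, together with a universal vertex, its \emph{hub}. The graph $BW_3$ is obtained by subdividing each rim edge of $W_3$ once.

\begin{theorem}[\cite{Bou94}]\label{th:Bouchet}
A graph is a circle graph if and only if it has no vertex-minor isomorphic to $W_5$, $W_7$ or $BW_3$.
\end{theorem}

\begin{lemma}[\cite{Bou88,FDF88}; see also \cite{GO09}]\label{lem:three}
Let $O$ be a vertex-minor of $G$, let $v\in V(G)\setminus V(O)$, and let $w$ be any neighbour of $v$. Then $O$ is a vertex-minor of one of $G-v$, $(G*v)-v$ and $(G*v*w*v)-v$.
\end{lemma}

%======================================================================
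\section{Gaps and the Width of Minimal Non-Circle Graphs}

This section proves that every non-circle graph has a non-circle induced subgraph of bounded width. We write $G+x$ for a graph with a distinguished vertex $x$ whose deletion leaves $G$. Throughout, $N=N(x)$ and $M=V(G)\setminus N$.

\begin{definition}
The graph $G+x$ is \emph{critical} if it is prime, $x$ is good in it, $G$ is a circle graph, and $G+x$ is not a circle graph.
\end{definition}

Subsections~\ref{sec:lbfs} and~\ref{sec:witness} study critical graphs. Subsection~\ref{sec:link} applies to arbitrary graphs and is independent of them. Subsection~\ref{sec:width} combines the three.

\subsection{LBFS Property}\label{sec:lbfs}

\begin{lemma}\label{lem:critical}
Let $H'$ be induced by the shortest non-circle prefix of an LBFS ordering of a connected non-circle graph, and let $x$ be the last vertex of that prefix. Let $u$ be the node of $ST(H')$ adjacent to the leaf $x$, and let $U$ be the transversal of $u$ formed by the earliest vertices. Then $H'[U]$, with distinguished vertex $x$, is critical.
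\end{lemma}

\begin{proof}
The graph $H'-x$ is a connected circle graph. At any node other than $u$, the branch $L(q)$ containing $x$ has at least two leaves. Since $H'-x$ is connected, $A(q)\ne\{x\}$. So that node has a transversal avoiding $x$, and its label is a circle graph. By Proposition~\ref{prop:circle}(1), the label of $u$, which is isomorphic to $H'[U]$, is prime and is not a circle graph. Finally $x\in U$, and $x$ is good in $H'[U]$ by Lemma~\ref{lem:induced}.
\end{proof}

The next lemma is essentially the prime case of a theorem of Berry and Bordat~\cite{BB98}. Its proof follows that of~\cite[Theorem 3.8]{GPTC}.

\begin{lemma}\label{lem:M}
If $G+x$ is critical, then $G[M]$ is connected and every vertex of $G$ has a neighbour in $M$. In particular, $G$ is connected.
\end{lemma}

\begin{proof}
Let $v_1,\dots,v_k=x$ be an LBFS ordering. Suppose that $j<k$ and that all earlier neighbours of $v_j$ lie in $N$. The adjacency vector of $x$ to $(v_1,\dots,v_{j-1})$ is then at least that of $v_j$, so $v_j,\dots,v_k$ all have the same vector. As $G+x$ has no split, $j\le2$.

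This applies to the earliest vertex of each component of $G[M]$. Since $v_1$ and $v_2$ are adjacent, there is at most one component.

It also applies to a vertex $v_j\in N$ with no neighbour in $M$. Whether $j=1$ or $j=2$, we then have $v_1\in N$. Since $x$ is last, $v_1$ is universal. If $j=1$, then $M=\emptyset$ and $x$ is universal too. If $j=2$, then $x$ is adjacent to $v_1$ and $v_2$, and so $v_2$ is universal too. Both cases produce twins, which is impossible.

Thus every vertex of the non-empty set $N$ has a neighbour in $M$. If $M$ were a single vertex, it would be a twin of $x$. So $|M|\ge2$, and every vertex of $M$ has a neighbour in $M$.
\end{proof}

\begin{corollary}\label{cor:split}
If $G+x$ is critical and $(U,W)$ is a split of $G$, then both $U$ and $W$ meet $N$, and some edge of $G[M]$ joins $U$ to $W$.
\end{corollary}

\begin{proof}
If $U\cap N=\emptyset$, then $(U,W\cup\{x\})$ is a split of $G+x$. The same holds if $U\cap M=\emptyset$, because every vertex of $U$ is then adjacent to $x$ and has a neighbour in $W$. So $U$ meets both $N$ and $M$, and by symmetry so does $W$. The edge exists because $G[M]$ is connected.
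\end{proof}

\subsection{Split-Tree Property}\label{sec:witness}

Let $G+x$ be critical, and consider any GLT of $G$. Following~\cite{GPTC}, a marker is \emph{perfect} if its branch is a single vertex of $N$, and \emph{empty} if its branch is a single vertex of $M$. All other markers are \emph{mixed}. Call a marker \emph{dark} if it is empty or mixed. By Corollary~\ref{cor:split}, a marker is dark exactly when its branch meets $M$, and non-empty exactly when its branch meets $N$. Every node therefore has a dark marker and a non-empty marker. By Lemma~\ref{lem:M} and Corollary~\ref{cor:split},
\begin{equation}\label{eq:dark}
\text{every marker has a dark neighbour in its label.}
\end{equation}

\begin{definition}
Consider a chord diagram on a set of markers, at least one of which is dark. The endpoints of the dark chords cut the circle into closed arcs, called \emph{gaps}. A gap \emph{meets} a chord if it contains an endpoint of that chord. It is \emph{full} if it meets every non-empty chord.
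\end{definition}

The following lemma restates the sufficiency part of~\cite[Theorem 3.11]{GPTC}.

\begin{lemma}\label{lem:nofull}
Some label of $ST(G)$ has no chord diagram with a full gap.
\end{lemma}

\begin{proof}
Suppose that every label in a GLT of $G$ has a diagram with a full gap. We show that this remains true after contracting a tree-edge between two nodes. Its markers $q$ and $q'$ are mixed, so each supplies an end of the full gap in its diagram. After reflecting if necessary, write the two diagrams as $qB_1qB_2$ and $q'B_1'q'B_2'$, with each full gap starting at the first letter. By~\eqref{eq:dark}, $q$ and $q'$ cross dark chords, so these gaps end inside $B_1$ and $B_1'$. The word
\[
\overline{B_1'}\;B_1\;\overline{B_2'}\;B_2
\]
is a diagram of the join. The two gaps merge into a full gap where $\overline{B_1'}$ meets $B_1$.

If the lemma fails, repeated contraction thus gives a diagram of $G$ with a full gap. No chord of $N$ has both endpoints in this gap, since each crosses a chord of $M$. So the interior of the gap contains exactly one endpoint of every chord of $N$, and no other endpoint. Placing the endpoints of $x$ just inside the two ends of the gap gives a diagram of $G+x$, a contradiction.
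\end{proof}

For a prime node $u$ of $ST(G)$, let $C_u$ be the chord diagram of its label. We now show that boundedly many markers account for the absence of a full gap.

\begin{definition}\label{def:witness}
A \emph{witness} consists of a node $u$ of $ST(G)$ and sets $Q^+\subseteq Q$ of its markers, with the following properties. The set $Q$ contains a dark marker, and $G(u)[Q]$ has no isolated vertex. The set $Q^+$ consists of at most five non-empty markers, including all perfect markers of $Q$. Finally, one of the following holds:
\begin{itemize}
\item[(D)] $u$ is degenerate, $|Q|\le4$, and $Q^+$ consists of three mixed markers;
\item[(P)] $u$ is prime, $4\le|Q|\le18$, and no gap of $C_u[Q]$ meets every chord of $Q^+$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:witness}
Every critical graph has a witness.
\end{lemma}

\begin{proof}
Let $u$ be a node given by Lemma~\ref{lem:nofull}.

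Suppose first that $u$ is degenerate. If it is a star, then its centre $c$ is dark by~\eqref{eq:dark}. Assume that $u$ has at most two mixed markers $q,q'$. Let $W=qPq'E$, where $P$ and $E$ list the perfect and the empty markers, and absent markers are omitted. A clique has the diagram $WW$. A star has the diagram $cW'c\overline{W'}$, where $W'$ is $W$ without $c$, and where we take $q=c$ if $c$ is mixed. In each case $qPq'$ is a factor with no dark endpoint in its interior, so it lies in a full gap. This contradiction shows that $u$ has three mixed markers. Let $Q^+$ consist of three of them, and let $Q$ be $Q^+$ together with the centre if $u$ is a star.

Now suppose that $u$ is prime, and choose a non-empty marker $q_0$. At most four gaps of $C_u$ meet $q_0$, and their ends belong to at most four chords other than $q_0$. For each of these gaps, choose a non-empty chord that it does not meet. Let $Q^+$ consist of $q_0$ and the chosen chords. Adding the chords that supply the ends of these gaps gives at most nine markers. Adding a dark neighbour of each gives a set $Q$ of at most $18$ markers. If $|Q|<4$, add neighbours of $Q$ until $|Q|=4$, and put any perfect marker so added into $Q^+$. The gaps of $C_u[Q]$ that meet $q_0$ have the same ends as in $C_u$, so each of them misses a chord of $Q^+$.
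\end{proof}

\subsection{Linking Property}\label{sec:link}

In this subsection $G$ is an arbitrary graph.

\begin{definition}
Two disjoint non-empty sets $S_1,S_2\subseteq V(G)$ are \emph{linked} in $G$ if $\rho_G(L)\ge2$ whenever $S_1\subseteq L\subseteq V(G)\setminus S_2$.
\end{definition}

Sets that are linked in an induced subgraph remain linked in every larger induced subgraph. We first express linkedness as reachability. Fix an induced path $p_0p_1\dots p_\ell$ with $\ell\ge1$. For every vertex $v$, on the path or not, put
\[
\lo(v)=\min\{i: 0\le i<\ell,\ vp_i\in E(G)\},\qquad
\hi(v)=\max\{i: 0\le i<\ell,\ vp_{i+1}\in E(G)\},
\]
where $\min\emptyset=+\infty$ and $\max\emptyset=-\infty$. The \emph{forcing digraph} of the path has an arc $u\to v$, for distinct $u,v\in V(G)$, in the following three cases:
\begin{enumerate}
\item[(a)] $\hi(u)>\lo(v)$;
\item[(b)] $\hi(u)=\lo(v)$ and $uv\notin E(G)$;
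\item[(c)] $\hi(u)<\lo(v)$ and $uv\in E(G)$.
\end{enumerate}
For $\ell=1$ this is the rule behind Cunningham's search for a split across a given edge~\cite{Cun82}, and shortest directed paths correspond to Geelen's blocking sequences~\cite{Gee95}. Kwon and Oum~\cite{KO14} applied blocking sequences to successive cuts of an induced path. The forcing digraph handles all these cuts at once.

\begin{lemma}\label{lem:force}
The forcing digraph has the following properties.
\begin{enumerate}
\item If $U$ and $W$ are disjoint and no arc goes from $U$ to $W$, then $\rk(U,W)\le1$.
\item If $p_0\in L$, $p_\ell\notin L$ and $\rho_G(L)\le1$, then no arc leaves $L$.
\end{enumerate}
\end{lemma}

\begin{proof}
The absence of an arc $u\to v$ means that $\hi(u)\le\lo(v)$, with equality exactly when $uv\in E(G)$.

(1) We may assume $U\neq\emptyset$. Let $c=\max_{u\in U}\hi(u)$. Then $\hi(u)\le c\le\lo(v)$ for all $u\in U$ and $v\in W$. So $uv$ is an edge if and only if $\hi(u)=c$ and $\lo(v)=c$. This matrix has rank at most one.

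(2) Choose $c$ with $p_c\in L$ and $p_{c+1}\notin L$. As the cut has rank one, for $u\in L$ and $v\notin L$ we have
\begin{equation}\label{eq:rankone}
uv\in E(G)\iff up_{c+1}\in E(G)\text{ and }p_cv\in E(G).
\end{equation}
If $c'$ were a second such index, then $p_{c'}p_{c+1}$ and $p_cp_{c'+1}$ would both be edges, which is impossible on an induced path. Hence $L$ meets the path in exactly $p_0,\dots,p_c$.

For $i>c$, the vertex $p_{i+1}$ is not adjacent to $p_c$, so by~\eqref{eq:rankone} it has no neighbour in $L$. Thus $\hi(u)\le c$ for $u\in L$, with equality exactly when $up_{c+1}\in E(G)$. Symmetrically, $\lo(v)\ge c$ for $v\notin L$, with equality exactly when $p_cv\in E(G)$. By~\eqref{eq:rankone}, there is no arc $u\to v$.
\end{proof}

An arbitrary directed path could have complicated adjacencies with a subgraph chosen earlier. We prevent this by searching that subgraph first.

\begin{lemma}[Linking lemma]\label{lem:link}
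Let $G[X]$ be connected and have a layout of width at most $w$. Let $S_1,S_2\subseteq X$ be linked in $G$. Then there is a set $X'\supseteq X$ such that $G[X']$ is connected, $S_1$ and $S_2$ are linked in $G[X']$, and $G[X']$ has a layout of width at most $w+4$.
\end{lemma}

\begin{proof}
Take a shortest path in $G[X]$ from a vertex $p_0\in S_1$ to a vertex $p_\ell\in S_2$. Search its forcing digraph in $G$ as follows. Initially the vertices of $S_1$ are \emph{reached}. While some reached vertex is unscanned, select one, \emph{in $X$ whenever possible}, and \emph{scan} it: its unreached out-neighbours become reached and take it as their parent.

No arc leaves the final set of reached vertices, so that set has cut-rank at most one by Lemma~\ref{lem:force}(1). As $S_1$ and $S_2$ are linked, it contains a vertex of $S_2$. The parents give a directed path from $S_1$ to this vertex. Let $z_1,\dots,z_h$ be the vertices of the directed path that lie outside $X$, in order, and put $X'=X\cup\{z_1,\dots,z_h\}$.

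The forcing digraph in $G[X']$ is an induced subdigraph of the one in $G$, so it contains this directed path. By Lemma~\ref{lem:force}(2), $S_1$ and $S_2$ are linked in $G[X']$. The head of any arc is adjacent in $G$ to its tail or to some $p_i$, so $G[X']$ is connected.

For $0\le i<h$, let $X_i$ be the set of vertices of $X$ scanned before $z_{i+1}$ and, if $i\ge1$, after $z_i$. Let $X_h$ be the rest of $X$. Order each $X_i$ as in the given layout, and lay out $X'$ as
\[
X_0,\ z_1,\ X_1,\ z_2,\ \dots,\ z_h,\ X_h.
\]
Let $U_i$ and $W_i$ be the sets of vertices strictly before and strictly after $z_i$ in this layout. Consider the moment when $z_i$ is selected. All of $U_i$ has been scanned. No vertex of $W_i\cap X$ has been reached, by the selection rule. No $z_j$ with $j>i$ has been reached, since it is a descendant of $z_i$. Hence no arc goes from $U_i$ to $W_i$, and $\rk(U_i,W_i)\le1$.

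Every cut of the layout divides some $X_i$ into an initial part $X_i^-$ and a final part $X_i^+$, either of which may be empty. The rows of its matrix are $U_i\cup\{z_i\}\cup X_i^-$ and the columns are $X_i^+\cup\{z_{i+1}\}\cup W_{i+1}$, where undefined terms are omitted for $i=0$ and $i=h$. Counting one for the row $z_i$ and one for the column $z_{i+1}$, the rank is at most
\[
\rk(U_i,W_i)+1+\rk(X_i^-,X_i^+)+1+\rk(U_{i+1},W_{i+1}).
\]
The middle term is at most $w$, because $X_i^-$ precedes $X_i^+$ in the given layout. So the sum is at most $w+4$.
\end{proof}

\subsection{A Non-Circle Subgraph of Bounded Width}\label{sec:width}

Fix a critical graph $G+x$ and a witness $(u,Q,Q^+)$. We represent the markers of $u$ by vertices of $G$. If $L(q)$ is a single leaf, let $r(q)$ be that leaf, and put $t(q)=r(q)$ if $q$ is perfect. If $q$ is mixed, use Corollary~\ref{cor:split} to choose
\[
r(q)\in A(q)\cap M\qquad\text{and}\qquad t(q)\in L(q)\cap N.
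\]
The vertices $r(q)$ form a transversal of $u$, and $q$ is dark exactly when $r(q)\in M$. Put $R=r(Q)$ and $S=R\cup t(Q^+)$. Then $|S\cap M|\le18$ and $|S\cap N|\le5$. Every vertex of $R$ has a neighbour in $R$.

\begin{definition}\label{def:faithful}
A set $Y$ with $S\subseteq Y\subseteq V(G)$ is \emph{faithful} if $G[Y]$ is connected, $S\cap M$ lies in one component of $G[Y\cap M]$, and the following holds according to the type of the witness.
\begin{itemize}
\item[(D)] For all $q\in Q^+$ and distinct $s,s'\in R\setminus\{r(q)\}$, the sets $\{r(q),s\}$ and $\{t(q),s'\}$ are linked in $G[Y]$.
\item[(P)] Any two disjoint pairs of vertices of $R$ are linked in $G[Y]$.
\end{itemize}
\end{definition}

The set $V(G)$ is faithful. The connectivity conditions follow from Lemma~\ref{lem:M}. A split violating (D) would cross the bipartition given by the tree-edge of $q$. A split violating (P) would restrict to a split of the prime graph induced by the transversal of $u$.

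\begin{lemma}\label{lem:faithful}
If $Y$ is faithful, then $Y\cup\{x\}$ induces a non-circle subgraph of $G+x$.
\end{lemma}

\begin{proof}
We first establish two claims.
\begin{enumerate}
\item[(i)] For each mixed $q\in Q^+$, some tree-edge of $ST(G[Y])$ has a side $K$ with $t(q)\in K$ and $K\cap R=\{r(q)\}$.
\item[(ii)] In case (P), every chord diagram of $G[Y]$ restricts on $R$ to $C_u[Q]$, up to reflection, where $q$ is identified with $r(q)$.
\end{enumerate}
For mixed $q\in Q^+$, let $B_q=L(q)\cap Y$. This set contains $r(q)$ and $t(q)$. It avoids the other vertices of $R$, of which there are at least two. So it is a side of a split of $G[Y]$.

\emph{Case (D).} If this split is given by a tree-edge, take $K=B_q$. Otherwise it divides the branches at a degenerate node of $ST(G[Y])$. If $r(q)$ and $t(q)$ lie in one branch, let $K$ be that branch. If $R\setminus\{r(q)\}$ lies in one branch, let $K$ be its complement. In the remaining case, there are $s,s'\in R\setminus\{r(q)\}$ such that $r(q),t(q),s,s'$ lie in four different branches. The branches of $r(q)$ and $s$ then form a side of a split, contrary to faithfulness.

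\emph{Case (P).} Every tree-edge of $ST(G[Y])$ has a side with at most one vertex of $R$. Direct it away from that side. A sink of the directed tree is a node $v$, and each branch of $v$ contains at most one vertex of $R$. The node $v$ is prime, since otherwise two branches meeting $R$ would form a side of a split violating faithfulness. So $B_q$ or its complement lies in one branch of $v$. The complement contains at least three vertices of $R$. Hence $B_q$ lies in one branch, which we take as $K$.

Each vertex of $R$ has a neighbour in another branch of $v$, so $R$ extends to a transversal $U$ of $v$. Fix a diagram $C$ of $G$. Since $G[U]$ is prime, every diagram of $G[Y]$ agrees with $C$ on $U$, up to reflection. Since $G(u)$ is prime, $C[R]$ is $C_u[Q]$, up to reflection. This proves both claims.

\smallskip
Now suppose that the subgraph induced by $Y\cup\{x\}$ has a chord diagram $D$. The chords of a component of $G[Y\cap M]$ all lie on one side of the chord $x$. So one of the two arcs cut off by $x$, say $I$, contains no endpoint of $S\cap M$. It follows that $I$ lies inside a gap $\gamma$ of $D[R]$.

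We show that $\gamma$ meets $r(q)$ for every $q\in Q^+$. The chord $t(q)$ crosses $x$, so it has an endpoint $e$ in $I$. This settles the case where $q$ is perfect. If $q$ is mixed, take $K$ from (i). By Proposition~\ref{prop:circle}(3), the endpoints of $K$ form two factors of $D[Y]$. The chord $r(q)$ crosses a chord of $R$ outside $K$, so it has one endpoint in each factor. Let $e'$ be the one in the factor containing $e$. Within this factor, no endpoint of $R$ lies between $e$ and $e'$. Therefore $e'\in\gamma$.

In case (D), the gap $\gamma$ now meets three dark chords, which is impossible. In case (P), claim (ii) contradicts the definition of a witness.
\end{proof}

\begin{theorem}\label{th:width}
Every critical graph has a non-circle induced subgraph with a layout of width at most $100$.
\end{theorem}

\begin{proof}
We grow a faithful set $Y$ together with a layout.

Let $T$ consist of $S\cap M$ and one neighbour in $M$ of each vertex of $S\cap N$, so that $|T|\le23$. Start with one vertex of $T$. For each further vertex of $T$, take a shortest path to it from the current set $Y$ in the connected graph $G[M]$. Append the new vertices in the order of the path. They induce a path, and only the first of them has a neighbour in the old set. So the width grows by at most one. After treating $T$, append the vertices of $S\cap N$. Now $Y$ contains $S$, satisfies both connectivity conditions, and has a layout of width at most $22+5=27$.

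Enlarging $Y$ by Lemma~\ref{lem:link} preserves all conditions already obtained. We claim that at most $18$ applications make $Y$ faithful. In case (D), there are at most $3\cdot3\cdot2=18$ requirements, each of which holds in $G$.

In case (P), write $R=\{s_1,\dots,s_k\}$ and $R_j=\{s_1,\dots,s_j\}$. Three applications link all disjoint pairs in $R_4$. Suppose that all disjoint pairs in $R_j$ are linked in $G[Y]$, where $4\le j<k$. A split of $G[Y]$ with at least two vertices of $R_{j+1}$ on each side must have a side $L$ with
\[
L\cap R_{j+1}=\{s_i,s_{j+1}\}\quad\text{for some }i\le j.
\]
At most one index $i$ can occur. Indeed, let $L,L'$ be such sides for indices $i\ne i'$. As $G[Y]$ is connected, $L\cap L'$ has cut-rank at least one. By submodularity, $L\cup L'$ has cut-rank at most one. But it separates $\{s_i,s_{i'}\}$ from the other $j-2\ge2$ vertices of $R_j$, a contradiction. If an index $i$ does occur, apply Lemma~\ref{lem:link} to $\{s_i,s_{j+1}\}$ and $R_j\setminus\{s_i\}$, which are linked in $G$. All disjoint pairs in $R_{j+1}$ are then linked. This uses at most $3+(k-4)\le17$ applications in total.

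Finally append $x$. The width is at most $27+4\cdot18+1=100$, and the subgraph is not a circle graph by Lemma~\ref{lem:faithful}.
\end{proof}

Every non-circle graph has a non-circle component, and hence a critical induced subgraph by Lemma~\ref{lem:critical}. This gives the following.

\begin{corollary}\label{cor:width}
Every minimal non-circle graph has linear rank-width at most $100$.
\end{corollary}

%======================================================================
\section{Certifying Recognition Algorithm}\label{sec:algo}

It remains to find the obstructions in a graph of bounded width. Courcelle and Oum~\cite{CO07} showed by logical methods that a fixed vertex-minor can be detected efficiently in such graphs. We give a direct construction for layouts, which also produces the operations.

\subsection{Sweeping a Layout}

We encode layouts by words, which are essentially linear clique-width expressions read backwards. Let $b=2^{100}$, and call the elements of $[b]=\{1,\dots,b\}$ \emph{colours}. Let $\Sigma$ be the finite set of triples $(c,\pi,\varepsilon)$ with $c\in[b]$, $\pi:[b]\to[b]$ and $\varepsilon:[b]\to\mathrm{GF}(2)$. A word with letters $(c_i,\pi_i,\varepsilon_i)$, $1\le i\le k$, \emph{encodes} the following graph on $v_1,\dots,v_k$. The vertex $v_j$ has a colour at each time $0,\dots,j-1$, defined by
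\[
\col_{j-1}(v_j)=c_j,\qquad \col_{i-1}(v_j)=\pi_i(\col_i(v_j))\quad(1\le i<j).
\]
For $i<j$, the vertices $v_i$ and $v_j$ are adjacent when $\varepsilon_i(\col_i(v_j))=1$.

Every layout $v_1,\dots,v_k$ of width at most $100$ has such an encoding. At time $i$, the vertices $v_{i+1},\dots,v_k$ fall into at most $b$ \emph{classes} according to their neighbours among $v_1,\dots,v_i$. Give these classes distinct colours. Let $c_i$ be the colour of $v_i$ at time $i-1$. Let $\pi_i$ send each class at time $i$ to the class containing it at time $i-1$, and let $\varepsilon_i$ indicate the classes adjacent to $v_i$. Values on unused colours are arbitrary.

\begin{definition}
Let $F$ be the graph encoded by a word. A \emph{sweep} processes $v_1,\dots,v_k$ in order. Each vertex is either \emph{skipped}, in which case it is deleted, or \emph{kept}, in which case it becomes \emph{active}. At any moment, the sweep may locally complement at an active vertex or delete an active vertex. At most $d=2^b+9$ vertices may be active at once. The sweep is \emph{successful} if all vertices are processed and the final graph is isomorphic to $W_5$, $W_7$ or $BW_3$.
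\end{definition}

\begin{lemma}\label{lem:sweep}
A set $Z\subseteq V(F)$ is the set of kept vertices of a successful sweep if and only if $F[Z]$ is not a circle graph.
\end{lemma}

\begin{proof}
Deleting a vertex commutes with local complementation at any other vertex. So we may regard the skipped vertices as deleted at the start. A successful sweep then produces a vertex-minor of $F[Z]$, and $F[Z]$ is not a circle graph by Theorem~\ref{th:Bouchet}.

Conversely, start from a non-circle graph $F[Z]$ and keep its vertices one at a time. Whenever $d$ vertices are active, we remove one so that the graph remains non-circle. The current graph has a vertex-minor $O$ isomorphic to $W_5$, $W_7$ or $BW_3$. Since $|V(O)|\le8$, at least $2^b+1$ active vertices lie outside $O$. If one of them has an active neighbour, Lemma~\ref{lem:three} removes it using only operations at active vertices.

Otherwise, these $2^b+1$ vertices have only unprocessed neighbours. Two unprocessed vertices of the same current colour have the same processed neighbours in $F$, and operations at processed vertices preserve this property. So the neighbourhood of each of the $2^b+1$ vertices is a union of colour classes. Two of them are therefore non-adjacent twins. Delete one. The graph remains non-circle, because a non-adjacent twin can be added to any diagram as a parallel chord.

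Once all vertices are processed, every remaining vertex is active, and Theorem~\ref{th:Bouchet} completes the sweep.
\end{proof}

\begin{lemma}\label{lem:automaton}
There is a fixed nondeterministic finite automaton over $\Sigma$, with empty transitions, whose accepting runs on any word describe exactly the successful sweeps of the encoded graph.
\end{lemma}

\begin{proof}
A state consists of the graph on the active vertices, stored in $d$ numbered slots, a function $f_a:[b]\to\mathrm{GF}(2)$ for each active vertex $a$, and a symmetric function $\varphi:[b]^2\to\mathrm{GF}(2)$. We maintain two invariants. An active vertex $a$ is adjacent to an unprocessed vertex of colour $s$ if and only if $f_a(s)=1$. The adjacency of two unprocessed vertices of colours $s,s'$ differs from their adjacency in $F$ if and only if $\varphi(s,s')=1$. Initially no vertex is active and $\varphi=0$.

Operations at active vertices are empty transitions. Deletion frees a slot. Local complementation at $a$ acts on the active graph, adds $f_a$ to $f_{a'}$ for each active neighbour $a'$ of $a$, and adds $f_a(s)f_a(s')$ to $\varphi(s,s')$.

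Consider the letter $(c,\pi,\varepsilon)$ of the next vertex $v$. If $v$ is kept, it takes a free slot, is adjacent to the active vertices $a$ with $f_a(c)=1$, and receives the function $f_v(s)=\varepsilon(s)+\varphi(c,\pi(s))$. Whether $v$ is kept or skipped, each older $f_a$ is then replaced by $f_a\circ\pi$, and $\varphi(s,s')$ by $\varphi(\pi(s),\pi(s'))$. These rules preserve the invariants. A state is accepting if its active graph is isomorphic to $W_5$, $W_7$ or $BW_3$.
\end{proof}

\begin{corollary}\label{cor:regular}
One can construct a finite automaton over $\Sigma$ such that the graphs encoded by its accepted words are exactly the minimal non-circle graphs. Up to isomorphism, there are $2^{\Theta(n)}$ minimal non-circle graphs on $n$ vertices.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:sweep}, a word encodes a minimal non-circle graph if and only if it has a successful sweep, but no successful sweep that skips a vertex. By Lemma~\ref{lem:automaton}, these words form a difference of two regular languages. By Corollary~\ref{cor:width}, every minimal non-circle graph is encoded by some word. This gives the automaton and the upper bound $|\Sigma|^n$.

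For the lower bound, take a cycle of length $n-1\ge5$ and add a vertex $h$ with at least five neighbours on it. The cycle is prime. In its unique diagram, the chords cut off arcs that cover each point of the circle at most twice. A new chord therefore crosses at most four of them, and the graph is not a circle graph.

Deleting $h$ leaves a cycle. Deleting any other vertex leaves $h$ and a path, for which we build a diagram along the path. Suppose that the latest chord $p$ has an endpoint next to an endpoint of $h$. To add the next chord $p'$, replace the factor $ph$ (after reflecting if necessary) by $p'php'$ if $p'$ is adjacent to $h$, and by $p'pp'h$ otherwise. Then $p'$ again has an endpoint next to one of $h$. So the graph is a minimal non-circle graph. There are $2^{n-1}-O(n^4)$ choices for $N(h)$, and each isomorphism type arises at most $2n(n-1)$ times.
\end{proof}

\subsection{The Algorithm}\label{sec:steps}

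On input $H$, the algorithm proceeds as follows.

\begin{enumerate}
\item Apply Theorem~\ref{th:PR} to each component of $H$. If all components are circle graphs, return the concatenation of their diagrams.
\item From a component that fails, extract a critical graph $G+x$ (Lemma~\ref{lem:critical}).
\item Find a witness in $ST(G)$ (Lemma~\ref{lem:witness}) and choose the set $S$.
\item Build a non-circle induced subgraph $F$ with a layout of width at most $100$ (Theorem~\ref{th:width}).
\item Encode the layout, and find a successful sweep whose set $Z$ of kept vertices is as small as possible.
\item Repeat step 5 for $F[Z]$ with the inherited layout. Return $Z$, its layout, and this second sweep.
\end{enumerate}

By Lemma~\ref{lem:sweep}, $H[Z]=F[Z]$ is a smallest non-circle induced subgraph of $F$. It is therefore a minimal non-circle graph. The second sweep reduces it to one of Bouchet's obstructions.

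%======================================================================
\section{Implementation and Running Time}\label{sec:impl}

\subsection{Searching the Forcing Digraph}

The forcing digraph can have quadratically many arcs even when the graph is sparse, so we search it without constructing it.

\begin{lemma}\label{lem:linktime}
The set $X'$ and the layout of Lemma~\ref{lem:link} can be computed in time $O(n+m)$. Within the same time, one can test whether two given sets are linked in a given connected induced subgraph.
\end{lemma}

\begin{proof}
The shortest path and the values $\lo$ and $\hi$ take linear time. Keep the unreached vertices in doubly-linked buckets indexed by $\lo$. Keep the reached but unscanned vertices in two queues, one for $X$ and one for its complement. To scan $u$, mark its neighbours and treat the three kinds of arc in turn.
\begin{enumerate}
\item[(a)] Empty all buckets with index less than $\hi(u)$. Buckets never gain elements, so a pointer that only moves forward avoids visiting a bucket twice in this step.
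\item[(b)] If $\hi(u)$ is finite, traverse the bucket with that index and remove its unmarked vertices.
\item[(c)] Traverse the neighbours $v$ of $u$, and remove the unreached ones with $\lo(v)>\hi(u)$.
\end{enumerate}
The removed vertices become reached, and the marks are erased. Every vertex inspected is either removed for good or is a neighbour of $u$. So the search takes time $O(n+m)$.

One pass through the scanning order assigns each vertex of $X$ to its set $X_i$, and one pass through the old layout orders these sets. For the test, run the search inside the given subgraph. By Lemma~\ref{lem:force}, the sets are linked if and only if a vertex of $S_2$ is reached.
\end{proof}

\subsection{The Running Time}

\begin{theorem}\label{th:main}
There is a deterministic algorithm that, given a graph $H$ with $n$ vertices and $m$ edges, runs in time $O(n+m)$ and returns one of the following:
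\begin{enumerate}
\item a chord diagram of $H$;
\item an ordered set $Z\subseteq V(H)$ such that $H[Z]$ is a minimal non-circle graph, together with a sweep of $O(|Z|)$ steps whose local complementations and vertex deletions turn $H[Z]$ into $W_5$, $W_7$ or $BW_3$.
\end{enumerate}
The diagram, or the reduction to the obstruction, can be verified in time $O(n+m)$.
\end{theorem}

\begin{proof}
We bound the steps of Section~\ref{sec:steps}. Step 1 is linear by Theorem~\ref{th:PR}.

Step 2 computes one split-tree. For a single node, one traversal of the tree finds all branches $L(q)$, and one pass through the edges of the graph finds all sets $A(q)$.

Step 3 computes a second split-tree. At each degenerate node, count the mixed markers. At each prime node, compute $C_u$ by Theorem~\ref{th:PR}, choose a non-empty marker $q_0$, and inspect the at most four gaps meeting $q_0$. Any full gap is among them. The work at a node is linear in the size of its label, so the total is $O(n+m)$. A degenerate node with at least three mixed markers, or a prime node with no full gap, yields a witness as in Lemma~\ref{lem:witness}. The set $S$ is read from the sets $L(q)$ and $A(q)$ of that one node.

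Step 4 makes a bounded number of breadth-first searches and of calls to Lemma~\ref{lem:linktime}.

In step 5, the word is computed by partition refinement. On reaching $v_i$, remove it from its class, move its later neighbours from each class to a new class, discard the empty classes, and number the remaining ones. This costs $O(b+\deg v_i)$. Next form the digraph of pairs (position in the word, state) for the automaton of Lemma~\ref{lem:automaton}. It has $O(|V(F)|)$ vertices and arcs. Give weight one to the arcs that keep a vertex, and weight zero to all others. A lightest accepting path without repeated pairs is found in linear time by breadth-first search with weights $0$ and $1$. Step 6 is the same computation for $F[Z]$, and its path has length $O(|Z|)$.

To verify a diagram, scan the word while keeping the open chords in a list, in order of opening. When a chord closes, report its crossings with the chords after it in the list, and remove it. Reject if more than $m$ crossings appear. Otherwise compare the crossings with $E(H)$ by radix sort. To verify a reduction, recompute the word from $H$ and the ordering of $Z$, rejecting if more than $b$ classes appear. Then replay the sweep by the rules of Lemma~\ref{lem:automaton}, in constant time per step, and inspect the final graph.
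\end{proof}

Replacing ``minimal'' by ``smallest'' in Theorem~\ref{th:main} would require a linear-time triangle test.

\begin{proposition}
If a smallest non-circle induced subgraph of a non-circle graph can be found in time $O(n+m)$, then triangles can be detected in time $O(n+m)$.
\end{proposition}

\begin{proof}
Local complementation turns $W_5$ into a copy of itself at the hub, and into the triangular prism at a rim vertex. The prism is vertex-transitive, so each of its local complements is $W_5$. By Theorem~\ref{th:Bouchet}, these are the only two non-circle graphs on at most six vertices.

Given $G$, take three copies $V_1,V_2,V_3$ of $V(G)$, and join vertices in different copies when their originals are adjacent. Subdivide every edge incident with $V_2$ once. The result $G'$ has a homomorphism to the $5$-cycle. So it is triangle-free, and it has a $5$-cycle exactly when $G$ has a triangle. Add a universal vertex. The new graph has no prism, since all its triangles share a vertex, and it has an induced $W_5$ exactly when $G'$ has a $5$-cycle. Its size is linear in that of $G$, and it has a non-circle induced subgraph on six vertices if and only if $G$ has a triangle.
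\end{proof}

%======================================================================
\section{Concluding Remarks}

Circle graphs can be recognized in linear time with a certificate for either answer, and their minimal forbidden induced subgraphs have bounded linear rank-width. The algorithm of Paul and Rutter enters only through Theorem~\ref{th:PR}. Corollaries~\ref{cor:width} and~\ref{cor:regular} do not depend on it.

The first four steps of the algorithm have moderate constants, and they already isolate a non-circle induced subgraph of bounded width. The automaton used in the last two steps is far too large to build. It would be useful to replace it with rules that shorten the paths of Theorem~\ref{th:width} directly.

We have not tried to optimize the bound $100$, and the largest linear rank-width of a minimal non-circle graph remains unknown. An explicit list of these graphs is also still missing. By Corollary~\ref{cor:regular}, such a list must contain families of exponential size. The proof of Theorem~\ref{th:width} suggests their form: a bounded set of vertices, joined by a bounded number of induced paths and of directed paths in forcing digraphs.

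\end{document}
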